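\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{\bf Front blocking by a narrow passage:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki, Bouhours and Chapuisat proved that a bistable front in a cylinder-like domain is blocked by a passage of sufficiently small measure. We give a short proof of this theorem. The construction of a barrier by energy minimisation is replaced by a weighted $L^2$ estimate on the front itself. The threshold depends on the domain only through the unit slab that follows the passage. The argument also gives exponential decay, and it only requires the passage to be small in each unit ball. Like the original proof, it uses a Sobolev inequality in the slab. We show by an example that the theorem fails if no such condition is imposed.
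\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\R^N$, $N\geq2$, be a domain whose part in $\{x_1<0\}$ is a straight cylinder, and let $f$ be bistable. We study the solution of
\begin{equation}\label{pb}
\begin{cases}
u_t-\Delta u=f(u)&\text{in }\R\times\Omega,\\
\partial_\nu u=0&\text{on }\R\times\partial\Omega,
\end{cases}
\end{equation}
that arrives from the left as a planar front:
\begin{equation}\label{past}
\sup_{x\in\Omega}|u(t,x)-\varphi(x_1-ct)|\to0\quad\text{as }t\to-\infty.
\end{equation}
Here $\varphi''+c\varphi'+f(\varphi)=0$, $\varphi(-\infty)=1$, $\varphi(+\infty)=0$ and $c>0$. Under the assumptions of section \ref{not}, this solution exists and is unique. It satisfies $0<u<1$ in $\R\times\overline\Omega$ and increases, as $t\to+\infty$, to a stationary solution $u_\infty$ \cite[Theorem 1.4]{BBC}. We recall these facts to give a meaning to the following definition. The proof of blocking uses only \eqref{pb}, \eqref{past} and $0\leq u\leq1$.

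\begin{Def}[Blocking]
The front is \emph{blocked} if $u_\infty(x)\to0$ as $x_1\to+\infty$.
\end{Def}

Our subject is the blocking theorem of Berestycki, Bouhours and Chapuisat \cite[Theorem 1.8]{BBC}: the front is blocked as soon as $\Omega\cap\{a<x_1<b\}$ has small enough measure, the threshold being determined by $\Omega\cap\{b<x_1<b+1\}$.

\subsection{Previous mathematical results}
Matano \cite{M} found that a thin neck in a bounded domain can sustain a stable non-constant state. Chapuisat and Grenier \cite{CG} proved blocking at the junction of two rectangular channels. Berestycki, Hamel and Matano \cite{BHM1} built an obstacle containing a chamber that the front fails to invade.

The general theorem is proved in \cite{BBC} in three stages. The energy is shown to have a local minimiser on truncated domains. These minimisers are shown to converge to a stationary supersolution that vanishes at infinity. Finally, the front is placed below this barrier by a comparison principle with data at $t=-\infty$, which itself rests on a lower bound for $u_t$. Variational barriers are also used by Eberle \cite{E} for equations with a drift, and by Berestycki, Hamel and Matano \cite[Theorems 4 and 5]{BHM2} for walls with localised or periodic holes. In \cite{BHM2} the whole region $\Omega\cap\{x_1>b\}$ is assumed to be uniformly Lipschitz, and the threshold depends on it. Periodic and funnel-shaped domains are treated in \cite{DR} and \cite{HZ}. Recently, Sheng \cite{Sh} gave an explicit barrier for ignition reactions behind a flat wall when $N\geq3$, and Caputo et al.\ \cite{CCGS} obtained approximate thresholds in the plane.

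Two ideas below come from \cite{BBC}: an affine cut-off across the passage has a cost proportional to its measure, and a Sobolev inequality controls the reaction at its exit. The weighted identity \eqref{id} is classical, see Agmon \cite{A}. Exponentially weighted functionals are used to keep a solution near a stable state in, for instance, the ``firewall'' estimates of Risler \cite{R}. What we add is the observation that these tools apply directly to the front, so that none of the three stages above is needed.

\subsection{Notations and assumptions}\label{not}
We write $x=(x_1,x')$. The ball of centre $z$ and radius $s$ is $B_s(z)$, and $|A|$ is the measure of $A$. As in \cite{BBC}, we assume that $f\in C^{1,1}([0,1])$ and that, for some $\theta\in(0,1)$,
\begin{equation}\label{f}
\begin{gathered}
f(0)=f(\theta)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\\
f<0\text{ in }(0,\theta),\qquad f>0\text{ in }(\theta,1),\qquad \textstyle\int_0^1f>0.
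\end{gathered}
\end{equation}
The front is normalised by $\varphi(0)=\theta$. The domain satisfies
\begin{equation}\label{Om}
\Omega\text{ is uniformly }C^{2,\alpha},\qquad \Omega\cap\{x_1<0\}=(-\infty,0)\times\omega.
\end{equation}
Its cross sections need not be bounded or connected. Given $a<b$, the \emph{passage} and the \emph{slab} are
\[
P=\Omega\cap\{a<x_1<b\},\qquad D=\Omega\cap\{b<x_1<b+1\}.
\]
We suppose that, for some $q>2$ and $C_D>0$,
\begin{equation}\label{S}
\|w\|_{L^q(D)}\leq C_D\|w\|_{H^1(D)}\quad\text{for all $w\in H^1(D)$ vanishing for }x_1>b+\tfrac12.
\end{equation}
This holds if $H^1$ embeds into $L^q$ on $\Omega\cap\{b<x_1<R\}$ for a single $R\in[b+1,+\infty]$, for instance if that set has the cone property.

Condition \eqref{S} is not written in the statement of \cite[Theorem 1.8]{BBC}, but it is implicit there: the proof of \cite[Lemma 5.2]{BBC} uses this embedding for all $R\geq b+1$. Proposition \ref{cex} below shows that the condition cannot be omitted.

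\subsection{Main results}
We measure the passage by
\[
m(P)=\sup_{z\in\R^N}|P\cap B_1(z)|\leq|P|.
\]

\begin{Th}[Blocking by a narrow passage]\label{main}
Assume \eqref{f}, \eqref{Om} and \eqref{S}. There is $\eps>0$, depending only on $f$, $b-a$ and $D$, with the following property. If $|P|<\eps$, or merely $m(P)<\eps$, then the solution of \eqref{pb}--\eqref{past} satisfies
\[
u(t,x)\leq Ce^{-\gamma x_1}\quad\text{for all }t\in\R,\ x\in\Omega,
\]
with some $C,\gamma>0$. In particular, the front is blocked.
\end{Th}

The case $|P|<\eps$ is the theorem of \cite{BBC}. The case $m(P)<\eps$ includes walls with small periodic holes as in \cite{BHM2}, and also walls with infinitely many holes and no periodicity.

The second result concerns only the role of \eqref{S}. It plays no part in the proof of the theorem.

\begin{Prop}[The slab cannot be arbitrary]\label{cex}
There exist $f$ satisfying \eqref{f}, numbers $a<b$, and domains $\Omega_n\subset\R^2$ satisfying \eqref{Om}, such that $\Omega_n\cap\{x_1>b\}$ does not depend on $n$, $|\Omega_n\cap\{a<x_1<b\}|\to0$, and the front is not blocked in any $\Omega_n$.
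\end{Prop}

Section \ref{interp} describes the mechanism informally. Theorem \ref{main} is proved in section \ref{proof}, and Proposition \ref{cex} in section \ref{example}.

\section{Interpretation of the result}\label{interp}
Think of $u$ as the density of a population with an Allee effect, crossing an isthmus. Draw a line a short distance beyond the exit. As long as the density is low past that line, the population can grow there only through immigration, and its sources are the isthmus and the thin layer between the exit and the line. The isthmus supplies little, because it is small. Growth in the layer is outweighed by diffusion, because the layer is thin. So the population past the line stays well below the level at which it could sustain itself, and there is no first time at which it reaches that level.

\section{Blocking by a narrow passage}\label{proof}
Set $\sigma=\theta/2$. By \eqref{f}, we can fix $\mu\in(0,1]$ and $L>0$ such that
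\begin{equation}\label{muL}
f(s)\leq-3\mu^2s\ \text{ on }[0,\sigma],\qquad f(s)\leq(L-3\mu^2)s\ \text{ on }[0,1].
\end{equation}
Since $u$ is bounded and $\Omega$ is uniformly $C^{2,\alpha}$, the standard local parabolic estimates \cite{L} show that $u_t$, $\nabla u$ and $D^2u$ are bounded in $\R\times\Omega$.

\subsection{Two elementary inequalities}

\begin{Lemma}\label{layer}
There is $r\in(0,\frac14]$, depending only on $f$ and $D$, such that the layer $S=\Omega\cap\{b<x_1<b+r\}$ satisfies
\[
L\int_Sw^2\leq\int_D\big(|\nabla w|^2+\mu^2w^2\big)\quad\text{for all }w\in H^1(D).
\]
\end{Lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\{x_1<b+\frac12\})$ equal to $1$ on $[b,b+\frac14]\times[0,1]^{N-1}$, and let $\chi_j(x)=\chi(x_1,x'-j)$ for $j\in\Z^{N-1}$. The part of $S$ where $x'\in j+[0,1]^{N-1}$ has measure at most $r$, and $\chi_j=1$ on it. H\"older's inequality, \eqref{S} and the bounded overlap of the supports give
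\[
\int_Sw^2\leq r^{1-2/q}\sum_j\|\chi_jw\|_{L^q(D)}^2\leq Cr^{1-2/q}\|w\|^2_{H^1(D)}.
\]
Choose $r$ so that $LCr^{1-2/q}\leq\mu^2$.
\end{proof}

This $r$ is now fixed.

\begin{Lemma}\label{point}
There is $C>0$ such that
\[
u(t,z)^{N+2}\leq C\int_{\Omega\cap B_r(z)}u(t,x)^2\,dx\quad\text{for all }t\in\R,\ z\in\Omega.
\]
For the points $z$ with $z_1=b+r$, one can take $C$ depending only on $f$ and $D$.
\end{Lemma}

\begin{proof}
The regularity of $\partial\Omega$ and the local gradient estimate provide $\rho\in(0,r]$, $\kappa>0$ and $K\geq1/\rho$ such that, for $0<s\leq\rho$,
\[
|\Omega\cap B_s(z)|\geq\kappa s^N,\qquad |u(t,\cdot)-u(t,z)|\leq Ks\ \text{ in }\Omega\cap B_s(z).
\]
Take $s=u(t,z)/(2K)$. Then $u(t,\cdot)\geq u(t,z)/2$ on a set of measure at least $\kappa s^N$, which gives the inequality. The constants $\rho,\kappa,K$ depend only on $f$, $r$ and the regularity of $\partial\Omega$ within $B_r(z)$. When $z_1=b+r$ we have $\Omega\cap B_r(z)=D\cap B_r(z)$, so they are determined by $f$ and $D$.
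\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define
\[
T=\sup\big\{\tau\in\R:\ u(t,x)\leq\sigma\text{ for all $t\leq\tau$ and $x\in\Omega$ with }x_1\geq b+r\big\}.
\]
By \eqref{past}, $T>-\infty$. We shall show that, before time $T$, the bound $\sigma$ improves to $\sigma/2$.

Let $\psi(x)$ be a Lipschitz function with $|\psi|+|\nabla\psi|=O(e^{-\mu|x|})$. Multiply \eqref{pb} by $\psi^2v$, where $v=u$ for the moment, and integrate by parts. Since $\nabla v\cdot\nabla(\psi^2v)=|\nabla(\psi v)|^2-v^2|\nabla\psi|^2$, we get
\begin{equation}\label{id}
\frac12\frac d{dt}\int_\Omega\psi^2v^2+\int_\Omega|\nabla(\psi v)|^2=\int_\Omega\psi^2vf(u)+\int_\Omega v^2|\nabla\psi|^2.
\end{equation}

\medskip\noindent\emph{Step 1: the weighted estimate.} Fix $z\in\Omega$ with $z_1\geq b+r$, and set
\[
\psi(x)=\min\Big\{1,\frac{(x_1-a)_+}{b-a}\Big\}e^{-\mu|x-z|},\qquad w=\psi u,
\]
\[
E(t)=\int_\Omega w^2,\qquad I=\int_Pe^{-2\mu|x-z|}\,dx.
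\]
For $t<T$, \eqref{muL} and the definition of $T$ give
\[
\int_\Omega\psi^2uf(u)\leq-3\mu^2E+L\int_Sw^2+LI.
\]
Since $|\nabla\psi|=\mu\psi$ for $x_1>b$, we also have
\[
\int_\Omega u^2|\nabla\psi|^2\leq\mu^2E+\Big(\mu+\frac1{b-a}\Big)^2I.
\]
Insert these two bounds in \eqref{id} and absorb the integral over $S$ by Lemma \ref{layer}. This leaves
\[
\tfrac12E'\leq-\mu^2E+AI\quad\text{for }t<T,\qquad A=L+\Big(\mu+\frac1{b-a}\Big)^2.
\]
The function $E$ is bounded, because $0\leq u\leq1$. Integrating from $t=-\infty$, we obtain $E\leq AI/\mu^2$ for $t<T$.

Now $\psi\geq e^{-1}$ in $B_r(z)$. Also $|x-z|\geq z_1-b$ in $P$, so a covering by unit balls gives $I\leq C(N,\mu)\,m(P)e^{-\mu(z_1-b)}$. Lemma \ref{point} then yields
\begin{equation}\label{decay}
u(t,z)^{N+2}\leq C\,m(P)\,e^{-\mu(z_1-b)}\quad\text{for }t<T,\ z_1\geq b+r.
\end{equation}
On the section $z_1=b+r$, this holds with a constant $C=C_*$ that depends only on $f$, $b-a$ and $D$. We choose
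\[
\eps=(\sigma/2)^{N+2}/C_*.
\]
If $m(P)<\eps$, then $u\leq\sigma/2$ on this section for all $t<T$.

\medskip\noindent\emph{Step 2: $T=+\infty$.} For $t<T$, let $v=(u-\sigma/2)_+$ where $x_1>b+r$, and $v=0$ elsewhere. By Step 1, $v$ has no jump across $\{x_1=b+r\}$, so it is locally Lipschitz with bounded derivatives. These derivatives coincide with those of $u$ where $v>0$, and vanish almost everywhere else. Hence \eqref{id} holds for this $v$ too.

Take $\psi=e^{-\mu|x|}$. Where $v>0$ we have $u\leq\sigma$, and so $f(u)\leq-3\mu^2v$. Therefore
\[
\frac12\frac d{dt}\int_\Omega\psi^2v^2\leq-2\mu^2\int_\Omega\psi^2v^2\quad\text{for }t<T.
\]
This integral is bounded as $t\to-\infty$, so it vanishes identically. Thus $u\leq\sigma/2$ for $t<T$ and $x_1\geq b+r$. As $u_t$ is bounded, a finite value of $T$ would contradict its definition.

Consequently \eqref{decay} holds for all $t\in\R$. Since $u\leq1$ for $x_1\leq b+r$, the theorem follows with $\gamma=\mu/(N+2)$. \qed

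\section{Propagation through narrow passages with an irregular exit}\label{example}
We now prove Proposition \ref{cex}. The slab will contain an infinite chain of ``rooms and passages'', the classical obstruction to Sobolev embeddings (see \cite{Fr}). A very thin tube feeds a very small room, and each room invades the next. We use the logarithmic test function of Moser \cite{Mo}.

\subsection{Construction of the domains}
Let $a=1$ and $b=2$. Choose a smooth function $\beta:\R\to[0,\pi/2]$ equal to $\pi/2$ on $[-1,1]$ and to $0$ for $|s|\geq2$. Define
\[
\Gamma(0)=(b,0),\qquad\Gamma'=(\cos\beta,\sin\beta),\qquad\Phi(s,y)=\Gamma(s)+y(\sin\beta(s),-\cos\beta(s)).
\]
The curve $\Gamma$ comes from $x_1=-\infty$, runs along $\{x_1=b\}$ for $|s|\leq1$, and leaves towards $x_1=+\infty$. Fix $\delta\in(0,\frac12)$ so small that $\Phi$ is a diffeomorphism of $\R\times(-2\delta,2\delta)$ onto its image, with $D\Phi$ and $(D\Phi)^{-1}$ bounded.

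Let $p:(0,\infty)\to[0,1]$ be smooth, with $p(2s)=p(s)$, not identically zero but vanishing on some interval. Let $g\in C^3(\R)$ be zero for $s\leq0$, with values in $(0,\delta]$ for $s>0$, constant for $s\geq2$, and such that
\[
g(s)=\tfrac\delta2\big(s^6+s^4p(s)\big)\quad\text{for }0<s\leq1.
\]
Let $h:\R\to[0,1]$ be smooth, equal to $1$ for $s\leq\frac12$ and to $0$ for $s\geq1$. For $n\geq1$ put $\ell=2^{-n}$, $h_n(s)=\delta\ell^5h(s/\ell)$, and
\[
\Omega_n=\{\Phi(s,y):\ s\in\R,\ -h_n(s)<y<g(s)\}.
\]
For each $n$, the width $G=g+h_n$ has a positive lower bound, and $\Omega_n$ satisfies \eqref{Om}. The part of $\Omega_n$ in $\{x_1>b\}$ is $\Phi(\{0<y<g(s)\})$, which does not depend on $n$. The part in $\{a<x_1<b\}$ has measure $O(\ell^5)$.

In the rest of this section, constants and the comparability sign $\asymp$ are independent of $n$, $j$ and $f$. Cut $\R$ into consecutive intervals $J_j$, $j\in\Z$, at the points
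\[
\dots,-3,\ -2,\ -1,\ \ell,\ 2\ell,\ 4\ell,\dots,\tfrac12,\ 1,\ 2,\ 3,\dots
\]
Let $U_j$ be the part of $\Omega_n$ where $s\in J_j$, and set $V_j=\int_{J_j}G$ and $R_j=\int_{J_j}G^{-1}$. Direct integration gives:
\begin{itemize}
\item $V_j\asymp\ell^5$ and $R_j\asymp\ell^{-5}$ for the intervals up to and including $[-1,\ell]$;
\item $V_j\asymp d^5$ and $R_j\asymp d^{-5}$ for the dyadic intervals $[d,2d]\subset[\ell,1]$;
\item $V_j\asymp R_j\asymp1$ for the remaining intervals.
\end{itemize}
Hence
\begin{equation}\label{VR}
|U_j|\asymp V_j\asymp V_{j+1}\asymp1/R_j.
\end{equation}

\subsection{The front is not blocked}
For $\lambda>0$ and $\theta\in(0,\frac14)$, let $f(\xi)=\xi(1-\xi)k(\xi/\theta)$. Here $k$ is smooth and non-decreasing, vanishes only at $1$, and satisfies $k(0)=-1$ and $k=2\lambda$ on $[2,\infty)$. Then \eqref{f} holds if $\theta$ is small enough, depending on $\lambda$, and
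\[
f(\xi)\geq-\xi\ \text{ on }[0,1],\qquad f(\xi)\geq\lambda\xi\ \text{ on }[2\theta,\tfrac12].
\]

Set $v=\log u_\infty$. Let $\chi=\chi(s)$ be the continuous function equal to $1$ on $J_j$, to $0$ outside $J_{j-1}\cup J_j\cup J_{j+1}$, and affine in $\int G^{-1}ds$ on $J_{j\pm1}$. By \eqref{VR}, $\int_{\Omega_n}(\chi^2+|\nabla\chi|^2)\leq CV_j$. Testing the stationary equation with $\chi^2/u_\infty$ gives
\[
\int_{\Omega_n}\chi^2|\nabla v|^2+\int_{\Omega_n}\chi^2\frac{f(u_\infty)}{u_\infty}=2\int_{\Omega_n}\chi\nabla\chi\cdot\nabla v.
\]
By Young's inequality,
\begin{equation}\label{log}
\int_{U_j}|\nabla v|^2+\lambda\,\big|U_j\cap\{2\theta\leq u_\infty\leq\tfrac12\}\big|\leq C_0|U_j|.
\end{equation}

Introduce the sectional quantities
\[
\bar v(s)=\int_0^1v\big(\Phi(s,-h_n(s)+\xi G(s))\big)\,d\xi,\qquad e(s)=\int_{-h_n(s)}^{g(s)}|\nabla v(\Phi(s,y))|^2\,dy.
\]
Since $g'$ and $h_n'$ are uniformly bounded, the Cauchy--Schwarz inequality gives
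\[
|\bar v'|^2\leq Ce/G,\qquad|v(\Phi(s,y))-\bar v(s)|^2\leq CG(s)e(s).
\]
By \eqref{log}, $\int_{J_j}e\leq CV_j$. The oscillation of $\bar v$ on $J_j$ is therefore at most $C(R_jV_j)^{1/2}\leq C$, and
\[
\int_{U_j}|v-\bar v(s_0)|^2\leq C|U_j|\quad\text{for every }s_0\in J_j.
\]
By Chebyshev's inequality, there is a constant $C_1$ such that $|v-\bar v(s_0)|\leq C_1$ on at least half of $U_j$.

Now choose $\lambda>2C_0$. Then choose $\theta$ so small that \eqref{f} holds, $2\theta\leq e^{-C_1}\sqrt\theta$ and $e^{C_1}\sqrt\theta\leq\frac12$. Suppose that the front is blocked in some $\Omega_n$. Then $\bar v(s)\to-\infty$ as $s\to+\infty$. On the other hand, \eqref{past} and $u\leq u_\infty\leq1$ imply $\bar v(s)\to0$ as $s\to-\infty$. So $\bar v(s_0)=\frac12\log\theta$ for some $j$ and some $s_0\in J_j$. It follows that $2\theta\leq u_\infty\leq\frac12$ on at least half of $U_j$, which contradicts \eqref{log}. \qed

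\end{document}
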